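\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title[From kinetic Cucker-Smale to pressureless Euler]{A short derivation of the pressureless Euler system with nonlocal alignment\\ from the kinetic Cucker-Smale model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q70, 35B25}
\keywords{hydrodynamic limit, kinetic Cucker-Smale model, pressureless Euler system, Wasserstein distance, Kantorovich duality}

\begin{document}

\begin{abstract}
Figalli and Kang proved that, under strong local alignment, weak solutions of the kinetic Cucker-Smale model converge to a smooth solution of the pressureless Euler system with nonlocal alignment. Their error bound is of order $\eps$, both for the relative entropy and for the squared 2-Wasserstein distance between the densities. We prove the same theorem by inserting one test function into the kinetic equation. It is the sum of the squared velocity error and a minimum of paraboloids that move with the limit flow. The proof needs neither the relative entropy identity nor the superposition principle, and the only result it takes from optimal transport is Kantorovich duality.
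\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this article is to give a short proof of the theorem of Figalli and Kang \cite{FK} on the hydrodynamic limit of the kinetic Cucker-Smale model. The particle model of Cucker and Smale \cite{CS} describes agents that steer towards the velocities of the others, and its kinetic version is due to Ha and Tadmor \cite{HT}. Karper, Mellet and Trivisa \cite{KMT13,KMT14} added a local alignment force. When this force has strength $1/\eps$, the equation on $\Omega:=\T^d\times\R^d$ is
\begin{equation}\label{kin}
\begin{aligned}
&\partial_t f^\eps+v\cdot\nabla_x f^\eps+\nabla_v\cdot(L[f^\eps]f^\eps)+\frac1\eps\nabla_v\cdot\big((u^\eps-v)f^\eps\big)=0,\\
&L[f^\eps](t,x,v)=\int_\Omega\psi(x-y)(w-v)f^\eps(t,y,w)\,dw\,dy,\\
&\rho^\eps=\int_{\R^d}f^\eps\,dv,\qquad \rho^\eps u^\eps=\int_{\R^d}vf^\eps\,dv,\qquad f^\eps|_{t=0}=f_0^\eps .
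\end{aligned}
\end{equation}
Here $\T^d=\R^d/\mathbb Z^d$, the weight $\psi:\T^d\to(0,\infty)$ is even and Lipschitz, and $f_0^\eps$ is a probability density. We set $u^\eps=0$ where $\rho^\eps=0$.

The theorem of \cite{FK} says that, for well-prepared data, $f^\eps$ converges as $\eps\to0$ to the mono-kinetic distribution $\delta_{v=u(t,x)}\otimes\rho(t,x)$, where
\begin{equation}\label{euler}
\begin{aligned}
&\partial_t\rho+\nabla\cdot(\rho u)=0,\\
&\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)=\rho(t,x)\int_{\T^d}\psi(x-y)\big(u(t,y)-u(t,x)\big)\rho(t,y)\,dy,\\
&(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad \|\rho_0\|_{L^1(\T^d)}=1.
\end{aligned}
\end{equation}
More precisely, $\int\rho^\eps|u^\eps-u|^2dx+W_2^2(\rho^\eps,\rho)\le C\eps$ on the time interval where $(\rho,u)$ is smooth.

The relative entropy method had been applied earlier to \eqref{kin} with strong noise \cite{KMT15}, and to a model without nonlocal alignment \cite{KV}. The difficulty in \eqref{euler} is that the nonlocal force depends on the density, while the relative entropy of a pressureless system does not control $\rho^\eps-\rho$. A separate estimate on the densities is needed, and $u^\eps$ is too rough to have a classical flow. In \cite{FK}, the superposition principle \cite[Theorem 8.2.1]{AGS} represents $\rho^\eps$ by a measure on paths. That measure is disintegrated and coupled with the flow of $u$, and the result is combined with a relative entropy identity for the moment system.

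The same route through path space is taken by Carrillo and Choi \cite{CC20} in the whole space, and by Choi \cite{Choi} for the distances $W_p$. Carrillo, Choi and Jung \cite{CCJ} replace $W_2$ by the bounded Lipschitz distance, which is weaker and does not by itself give the above rate for $W_2^2$. Shvydkoy \cite{Shv} treats a variant of \eqref{kin} in which the local velocity is mollified. An inequality of Figalli-Kang type is also a main tool in the recent weak-strong stability theory of \cite{GRSW}.

Our proof rests on the following observation. Let $X_t$ be the flow of $u$, and let $\lambda$ be large. For each $y$, the moving paraboloid $q(t,x)=e^{-\lambda t}|x-X_t(y)|^2$ satisfies
\[
(\partial_t+v\cdot\nabla_x)\,q\le|v-u(t,x)|^2\qquad\text{for all }v\in\R^d.
\]
This inequality survives when we add to each paraboloid a constant depending on $y$ and take the minimum over $y$. By Kantorovich duality, the resulting minima $\Phi$ are exactly the functions needed to compute $W_2^2(\cdot,\rho(t))$. We therefore test \eqref{kin} with
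\[
\varphi(t,x,v)=|v-u(t,x)|^2+\Phi(t,x),
\]
take the supremum over the constants, and apply Gronwall's inequality once. This one computation replaces both halves of the original argument. No trajectory or coupling has to be constructed for $f^\eps$, and the moment system and its stress tensor never appear.

Both summands of $\varphi$ have a history. The quantity $\int|v-u|^2f^\eps$ is the modulated kinetic energy of Brenier \cite{Br}. It was used for alignment models in \cite{CC21,Shv}, and our treatment of it is essentially that of Carrillo and Choi \cite{CC21}, who pair it with the bounded Lipschitz distance in a mean-field limit. The idea of bounding Wasserstein distances by Kantorovich duality and the Hopf-Lax formula is taken from Kuwada \cite{Ku}; see \cite{GH} for its use with the continuity equation. Our $\Phi$ is a Hopf-Lax function adapted to the flow of $u$. The contribution of this article is the proof obtained by putting the two together.

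Section \ref{sec:models} fixes the notions of solution. Section \ref{sec:main} contains the statement of the theorem and some standard facts. We construct $\Phi$ in Section \ref{sec:struct} and prove the theorem in Section \ref{sec:proof}.

\section{The two scales of the Cucker-Smale model}\label{sec:models}

We work with the same classes of solutions as \cite{FK}, on a fixed time interval $[0,T_*]$. Their existence is discussed in \cite[Section 2]{FK} and \cite{KMT13}. It plays no role below, since the theorem takes both solutions as given.

\subsection{Weak solutions to \eqref{kin}}
Assume that
\begin{equation}\label{data-kin}
f_0^\eps\ge0,\qquad f_0^\eps\in L^1\cap L^\infty(\Omega),\qquad |v|^2f_0^\eps\in L^1(\Omega).
\end{equation}
A weak solution is a bounded curve of probability densities $f^\eps\in C([0,T_*];L^1(\Omega))$, starting at $f_0^\eps$, such that $|v|^2f^\eps\in L^\infty(0,T_*;L^1(\Omega))$ and
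\begin{multline}\label{weak}
\int_0^{T_*}\!\!\int_\Omega\Big(\partial_t\varphi+v\cdot\nabla_x\varphi+\Big[L[f^\eps]+\frac{u^\eps-v}\eps\Big]\cdot\nabla_v\varphi\Big)f^\eps\,dv\,dx\,dt\\
+\int_\Omega\varphi(0)f_0^\eps\,dv\,dx=0
\end{multline}
for all $\varphi\in C_c^\infty([0,T_*)\times\Omega)$. The entropy inequality is
\begin{equation}\label{entropy}
\int_\Omega\frac{|v|^2}2f^\eps(t)\,dv\,dx+\int_0^t\Big(\frac1\eps\mathcal D_1+\mathcal D_2\Big)ds\le\int_\Omega\frac{|v|^2}2f_0^\eps\,dv\,dx,
\end{equation}
where
\begin{align*}
\mathcal D_1&=\int_\Omega|u^\eps-v|^2f^\eps\,dv\,dx,\\
\mathcal D_2&=\frac12\int_{\Omega^2}\psi(x-y)|v-w|^2f^\eps(x,v)f^\eps(y,w)\,dv\,dx\,dw\,dy.
\end{align*}
If \eqref{entropy} holds for almost every $t$, then it holds for every $t$, by Fatou's lemma.

At a fixed time, and for a vector field $\xi\in L^2(f^\eps\,dv\,dx)$, we write
\[
A[\xi](x,v):=\int_\Omega\psi(x-y)\big(\xi(y,w)-\xi(x,v)\big)f^\eps(y,w)\,dw\,dy,
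\]
so that $L[f^\eps]=A[v]$. Since $\psi$ is even, exchanging $(x,v)$ with $(y,w)$ gives
\begin{multline}\label{sym}
\int_\Omega\xi\cdot A[\xi]\,f^\eps\,dv\,dx\\
=-\frac12\int_{\Omega^2}\psi(x-y)|\xi(x,v)-\xi(y,w)|^2f^\eps(x,v)f^\eps(y,w)\,dv\,dx\,dw\,dy\le0.
\end{multline}

\subsection{Classical solutions to \eqref{euler}}
Assume that
\begin{equation}\label{data-euler}
\rho_0>0,\qquad(\rho_0,u_0)\in H^s(\T^d)\times H^{s+1}(\T^d),\qquad s>\frac d2+1,
\end{equation}
and consider a solution of \eqref{euler} with
\begin{equation}\label{reg}
(\rho,u)\in C([0,T_*];H^s\times H^{s+1})\cap C^1([0,T_*];H^{s-1}\times H^s).
\end{equation}
By Sobolev embedding, $\rho$ and $u$ belong to $C^1([0,T_*]\times\T^d)$. Set
\[
\ell:=\sup_{t\le T_*}\Lip\big(u(t,\cdot)\big),\qquad\lambda:=2\ell+1.
\]
The flow $X_t$, defined by $\partial_tX_t(y)=u(t,X_t(y))$ and $X_0(y)=y$, consists of diffeomorphisms of $\T^d$. The continuity equation gives $\rho(t,X_t(y))\det\nabla X_t(y)=\rho_0(y)$. Hence $X_t$ pushes $\rho_0$ forward to $\rho(t)$, and $\rho>0$. Dividing the momentum equation by $\rho$, we get
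\begin{equation}\label{velocity}
\partial_tu+(u\cdot\nabla)u=\int_{\T^d}\psi(x-y)\big(u(t,y)-u(t,x)\big)\rho(t,y)\,dy.
\end{equation}

\section{Main result and preliminaries}\label{sec:main}

\subsection{Main result}
The initial data are well prepared in the following sense:
\begin{itemize}
\item[$(\mathcal A1)$] $\int_\Omega\frac{|v|^2}2f_0^\eps\,dv\,dx-\int_{\T^d}\rho_0\frac{|u_0|^2}2\,dx=\mathcal O(\eps)$,
\smallskip
\item[$(\mathcal A2)$] $\|\rho_0^\eps-\rho_0\|_{L^1(\T^d)}=\mathcal O(\eps)$,
\smallskip
\item[$(\mathcal A3)$] $\|u_0^\eps-u_0\|_{L^\infty(\T^d)}=\mathcal O(\eps)$.
\end{itemize}

\begin{theorem}[Figalli and Kang \cite{FK}]\label{thm}
Assume \eqref{data-kin}, \eqref{data-euler} and $(\mathcal A1)$--$(\mathcal A3)$. Let $f^\eps$ be a weak solution of \eqref{kin} that satisfies \eqref{entropy}, and let $(\rho,u)$ be a solution of \eqref{euler} that satisfies \eqref{reg}. There is a constant $C_*$, independent of $\eps$, such that
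\begin{equation}\label{rate}
\int_{\T^d}\rho^\eps(t)|u^\eps(t)-u(t)|^2\,dx+W_2^2(\rho^\eps(t),\rho(t))\le C_*\eps\qquad\text{for all }t\le T_*.
\end{equation}
Moreover, as $\eps\to0$,
\begin{equation}\label{conv}
f^\eps\rightharpoonup\delta_{v=u(t,x)}\otimes\rho(t,x)\qquad\text{as Radon measures on }(0,T_*)\times\Omega.
\end{equation}
\end{theorem}

\begin{remark}
The proof gives slightly more. Set
\[
E(t):=\int_\Omega|v-u(t,x)|^2f^\eps(t,x,v)\,dv\,dx,\qquad W(t):=W_2(\rho^\eps(t),\rho(t)),
\]
and $H:=E+W^2$. For every $\eps>0$, and without $(\mathcal A1)$--$(\mathcal A3)$, we show that
\begin{equation}\label{stab}
H(t)\le CH(0)\qquad\text{for all }t\le T_*,
\end{equation}
where $C$ depends only on $d$, $\psi$, $\ell$ and $T_*$. The factor $\eps$ in \eqref{rate} comes from the initial data alone.
\end{remark}

\subsection{Wasserstein distance and Kantorovich duality}
Let $\dist$ be the distance on $\T^d$, which is at most $\sqrt d/2$. For probability measures $\mu,\nu$ on $\T^d$, let $\Pi(\mu,\nu)$ be the set of their couplings, and
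\[
W_2^2(\mu,\nu):=\inf_{\pi\in\Pi(\mu,\nu)}\int\dist(x,y)^2\,d\pi(x,y).
\]
We use the following classical fact; see \cite[Theorem 5.10(i)]{Vil}.

\begin{proposition}[Kantorovich duality]\label{prop:dual}
For every continuous $c:\T^d\times\T^d\to[0,\infty)$,
\[
\inf_{\pi\in\Pi(\mu,\nu)}\int c\,d\pi=\sup_{g\in C(\T^d)}\Big\{\int\min_{y\in\T^d}\big[c(x,y)-g(y)\big]\,d\mu(x)+\int g\,d\nu\Big\}.
\]
\end{proposition}

Two inequalities follow directly from the definition of $W_2$. For a Lipschitz function $k$, scalar or vector valued, and for probability densities $\rho_1,\rho_2$,
\begin{align}
\Big|\int_{\T^d}k\,(\rho_1-\rho_2)\,dx\Big|&\le\Lip(k)\,W_2(\rho_1,\rho_2),\label{lip}\\
W_2^2(\rho_1,\rho_2)&\le\frac d8\|\rho_1-\rho_2\|_{L^1}.\label{L1}
\end{align}
For \eqref{lip}, write the integral as $\int(k(x)-k(y))\,d\pi$ and use the Cauchy-Schwarz inequality. For \eqref{L1}, leave $\min\{\rho_1,\rho_2\}$ in place and couple the remainders in any way. The mass that moves is $\frac12\|\rho_1-\rho_2\|_{L^1}$, and it costs at most $d/4$ per unit.

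\subsection{Admissible test functions}
The local alignment conserves mass and momentum, and it dissipates energy. We may therefore omit it for the following test functions.

\begin{lemma}\label{lem:test}
Let $\varphi=|v|^2+b(t,x)\cdot v+a(t,x)$, with $a$ and $b$ Lipschitz on $[0,T_*]\times\T^d$. Then, for all $t\le T_*$,
\begin{multline}\label{test}
\int_\Omega\varphi(t)f^\eps(t)\,dv\,dx\le\int_\Omega\varphi(0)f_0^\eps\,dv\,dx\\
+\int_0^t\!\!\int_\Omega\big(\partial_t\varphi+v\cdot\nabla_x\varphi+L[f^\eps]\cdot\nabla_v\varphi\big)f^\eps\,dv\,dx\,ds.
\end{multline}
\end{lemma}

\begin{proof}
By \eqref{sym} with $\xi=v$, we have $\int_\Omega v\cdot L[f^\eps]f^\eps\,dv\,dx=-\mathcal D_2$. So \eqref{entropy} implies \eqref{test} for the function $|v|^2$. It remains to check that \eqref{test} is an equality for $\zeta=a+b\cdot v$.

Let $a,b$ be smooth. Insert $\theta(s)\chi(v/R)\zeta$ into \eqref{weak}, where $\theta\in C_c^\infty([0,T_*))$, and $\chi\in C_c^\infty(\R^d)$ equals $1$ near the origin. The $v$-gradient of $\chi(v/R)\zeta$ is bounded uniformly in $R\ge1$ and tends to $b$. The integrands are thus dominated by a multiple of $(1+|v|^2+|u^\eps|)f^\eps$, which is integrable because $\rho^\eps|u^\eps|\le\int|v|f^\eps dv$. As $R\to\infty$, the local alignment term disappears, since $\int(u^\eps-v)f^\eps dv=0$. The map $s\mapsto\int_\Omega\zeta f^\eps\,dv\,dx$ is continuous, because $f^\eps$ is continuous in $L^1$ and has bounded second moments. Letting $\theta$ tend to the indicator function of $[0,t)$ gives the equality.

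If $a,b$ are only Lipschitz, mollify them. The mollifications converge uniformly and their derivatives converge boundedly almost everywhere, so dominated convergence applies.
\end{proof}

\section{Structural lemma}\label{sec:struct}

For $g\in C(\T^d)$, define
\[
\Phi_g(t,x):=\min_{y\in\T^d}\Big[e^{-\lambda t}\dist\big(x,X_t(y)\big)^2-g(y)\Big].
\]
This function is built from the smooth solution and does not involve $f^\eps$.

\begin{lemma}\label{lem:Phi}
{\rm(i)} The function $\Phi_g$ is Lipschitz on $[0,T_*]\times\T^d$, and for almost every $(t,x)$,
\begin{equation}\label{sub}
\partial_t\Phi_g+v\cdot\nabla_x\Phi_g\le|v-u(t,x)|^2\qquad\text{for all }v\in\R^d.
\end{equation}
{\rm(ii)} For every $t\le T_*$ and every probability measure $\mu$ on $\T^d$,
\begin{equation}\label{sup}
\sup_{g\in C(\T^d)}\Big\{\int_{\T^d}\Phi_g(t,x)\,d\mu(x)+\int_{\T^d}g\rho_0\,dy\Big\}=e^{-\lambda t}W_2^2(\mu,\rho(t)).
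\end{equation}
\end{lemma}

\begin{proof}
(i) Since $\dist$ and $u$ are bounded, the functions under the minimum are Lipschitz in $(t,x)$, uniformly in $y$. So $\Phi_g$ is Lipschitz, and it is differentiable almost everywhere by Rademacher's theorem.

Regard $\Phi_g$ and $u$ as periodic functions on $\R^d$. Let $(t,x)$ be a point of differentiability with $0<t<T_*$, and let $y$ attain the minimum there. Lift the curve $s\mapsto X_s(y)$ to a curve $\gamma$ in $\R^d$ such that $z:=x-\gamma(t)$ has length $\dist(x,X_t(y))$. The $C^1$ function
\[
(s,x')\mapsto e^{-\lambda s}|x'-\gamma(s)|^2-g(y)
\]
lies above $\Phi_g$ and touches it at $(t,x)$, so the two have the same derivatives at that point. Using $|u(t,x)-u(t,\gamma(t))|\le\ell|z|$ and $\lambda=2\ell+1$, we find
\begin{align*}
\partial_t\Phi_g+v\cdot\nabla_x\Phi_g&=e^{-\lambda t}\Big(2z\cdot\big(v-u(t,\gamma(t))\big)-\lambda|z|^2\Big)\\
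&\le e^{-\lambda t}\Big(2z\cdot\big(v-u(t,x)\big)-|z|^2\Big)\le|v-u(t,x)|^2.
\end{align*}

(ii) Apply Proposition \ref{prop:dual} with $\nu=\rho_0$ and $c(x,y)=e^{-\lambda t}\dist(x,X_t(y))^2$. The infimum equals $e^{-\lambda t}W_2^2(\mu,\rho(t))$, because the homeomorphism $(x,y)\mapsto(x,X_t(y))$ carries $\Pi(\mu,\rho_0)$ onto $\Pi(\mu,\rho(t))$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

\subsection{Proof of \eqref{rate}}
Fix $g\in C(\T^d)$. We apply Lemma \ref{lem:test} to
\[
\varphi=|\xi|^2+\Phi_g,\qquad\xi:=v-u(t,x),
\]
which corresponds to $b=-2u$ and $a=|u|^2+\Phi_g$. By \eqref{velocity} and $L[f^\eps]=A[\xi]+A[u]$,
\[
L[f^\eps]-\partial_tu-(u\cdot\nabla)u=A[\xi]+r,
\]
where
\[
r(t,x):=\int_{\T^d}\psi(x-y)\big(u(t,y)-u(t,x)\big)(\rho^\eps-\rho)(t,y)\,dy.
\]
The function $y\mapsto\psi(x-y)(u(t,y)-u(t,x))$ has Lipschitz constant at most
\[
K:=\ell\Big(\|\psi\|_{L^\infty}+\frac{\sqrt d}2\Lip(\psi)\Big),
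\]
so \eqref{lip} gives $|r|\le KW$. Together with \eqref{sub}, this yields, almost everywhere,
\begin{align*}
\partial_t\varphi+v\cdot\nabla_x\varphi+L[f^\eps]\cdot\nabla_v\varphi
&=2\xi\cdot\big(A[\xi]+r-(\xi\cdot\nabla)u\big)+\partial_t\Phi_g+v\cdot\nabla_x\Phi_g\\
&\le2\xi\cdot A[\xi]+K\big(|\xi|^2+W^2\big)+(2\ell+1)|\xi|^2.
\end{align*}
We integrate against $f^\eps$. The first term is nonpositive by \eqref{sym}, and the others contribute at most $(K+\lambda)H$. Hence \eqref{test} becomes
\[
E(t)+\int_{\T^d}\Phi_g(t)\rho^\eps(t)\,dx\le E(0)+\int_{\T^d}\Phi_g(0)\rho_0^\eps\,dx+(K+\lambda)\int_0^tH\,ds.
\]
Add $\int g\rho_0\,dy$ to both sides and take the supremum over $g$. By \eqref{sup}, used at times $t$ and $0$,
\[
e^{-\lambda T_*}H(t)\le E(t)+e^{-\lambda t}W^2(t)\le H(0)+(K+\lambda)\int_0^tH\,ds.
\]
Since $H$ is bounded and measurable, Gronwall's inequality proves \eqref{stab}.

It remains to estimate $H(0)$. By \eqref{L1} and $(\mathcal A2)$, we have $W^2(0)=\mathcal O(\eps)$. Expanding the square gives
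\begin{multline*}
E(0)=\Big(\int_\Omega|v|^2f_0^\eps\,dv\,dx-\int_{\T^d}\rho_0|u_0|^2\,dx\Big)\\
+\int_{\T^d}(\rho_0-\rho_0^\eps)|u_0|^2\,dx+2\int_{\T^d}\rho_0^\eps\,u_0\cdot(u_0-u_0^\eps)\,dx.
\end{multline*}
The three terms are $\mathcal O(\eps)$ by $(\mathcal A1)$, $(\mathcal A2)$ and $(\mathcal A3)$, respectively. Therefore
\begin{equation}\label{H}
H(t)\le C_*\eps\qquad\text{for all }t\le T_*.
\end{equation}
Finally, $\rho^\eps|u^\eps-u|^2\le\int|v-u|^2f^\eps\,dv$ by the Cauchy-Schwarz inequality, so \eqref{H} implies \eqref{rate}.

\subsection{Proof of \eqref{conv}}
Let $\phi\in C_c^1((0,T_*)\times\Omega)$ and $M:=\|\nabla_{x,v}\phi\|_{L^\infty}$. We first replace $v$ by $u(t,x)$ in $\phi$, and then $\rho^\eps$ by $\rho$ using \eqref{lip}. For every $t$, this gives
\[
\Big|\int_\Omega\phi f^\eps\,dv\,dx-\int_{\T^d}\phi\big(t,x,u(t,x)\big)\rho\,dx\Big|\le M\sqrt{E(t)}+M(1+\ell)W(t).
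\]
By \eqref{H}, the right-hand side is $\mathcal O(\sqrt\eps)$, uniformly in $t$. We integrate in time. All the measures in \eqref{conv} have mass $T_*$, so the convergence extends by density to every continuous $\phi$ with compact support. \qed

\end{document}
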